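\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\QZ}{\Q/\Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Hnr}{H_{\mathrm{nr}}}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Br}{Br}

\title{NOETHER'S PROBLEM AND ISOCLINISM\\[2mm] FOR GROUPS OF ORDER $p^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $k$ be an algebraically closed field of characteristic zero, and let $k(G)$ be the field of invariants of the regular representation of a finite group $G$. For groups of order $p^5$ with $p$ odd, Hoshi, Kang and Kunyavskii showed that the unramified Brauer group of $k(G)$ singles out one isoclinism family, $\Phi_{10}$. We show that the field itself singles out every family for which it is not stably rational. Theorem. If $G_1$, $G_2$ have order $p^5$ and $k(G_1)$ is not stably rational, then $k(G_1)$ and $k(G_2)$ are stably isomorphic if and only if $G_1$ and $G_2$ are isoclinic. The main point is to separate $\Phi_6$ from $\Phi_7$. For $p=5,7$, these families are known to have the same unramified cohomology groups in degrees two and three. We separate them by measuring the $p$-adic size of unramified classes. The theorem is false for groups of order $p^6$.
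\end{abstract}

\section{Introduction}

Let $k$ be a field and $G$ a finite group. Write $k(G)$ for the field of $G$-invariant rational functions on the regular representation of $G$ over $k$. Noether's problem is to decide whether $k(G)$ is rational over $k$. When it is not, one would like to know which fields arise, and how much of $G$ can be recovered from $k(G)$. We study this for groups of order $p^5$, where $p$ is an odd prime. Smaller $p$-groups give rational fields over $\C$, by Chu and Kang \cite{CK}.

\begin{defn}
Two extensions of $k$ are \emph{stably isomorphic} if they become $k$-isomorphic after finitely many indeterminates are adjoined to each. Two groups $G_1$, $G_2$ are \emph{isoclinic} if there are isomorphisms $G_1/Z(G_1)\to G_2/Z(G_2)$ and $[G_1,G_1]\to[G_2,G_2]$ compatible with the commutator maps.
\end{defn}

The groups of order $p^5$ fall into ten isoclinism families $\Phi_1,\dots,\Phi_{10}$, numbered as by James \cite{Ja}. The unramified cohomology groups $\Hnr^n(\C(G))=\Hnr^n(\C(G)/\C,\QZ)$ of Colliot-Th\'el\`ene and Ojanguren \cite{CTO} are invariants of stable isomorphism. For $n>0$ they vanish on stably rational fields, and more generally on retract rational fields. The group $\Hnr^2(\C(G))$ is the Bogomolov multiplier $B_0(G)$ \cite{Bo}.

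\begin{theorem}[{Hoshi, Kang and Kunyavskii \cite[Theorem 1.12]{HKK}; see also Moravec \cite{Mo}}]\label{hkk}
Among the groups of order $p^5$, those with $B_0(G)\ne0$ are exactly the members of $\Phi_{10}$.
\end{theorem}

\begin{theorem}[{\cite[proof of Theorem 4.1]{HKK}, Michailov \cite{Mi}}]\label{rat}
Let $k$ be algebraically closed of characteristic zero. If $G$ has order $p^5$ and lies in $\Phi_i$ with $i\in\{1,2,3,4,8,9\}$, then $k(G)$ is rational.
\end{theorem}

For small primes, more has been found with the help of a computer.

\begin{theorem}[{Chu, Hoshi, Hu and Kang \cite{CHHK}; Hoshi, Kang and Yamasaki \cite{HKY}}]\label{hky}
Let $|G|=p^5$.

{\rm(1)} For $p=3$, the field $\C(G)$ is rational if and only if $G\notin\Phi_7\cup\Phi_{10}$.

{\rm(2)} For $p=5,7$, the group $\Hnr^3(\C(G))$ is $\Z/p$ if $G\in\Phi_6\cup\Phi_7\cup\Phi_{10}$, and is zero otherwise.
\end{theorem}

Bogomolov and B\"ohning \cite[Theorem 6]{BB} proved that isoclinic groups have stably isomorphic fields $\C(G)$, which answers \cite[Question 1.11]{HKK}. The converse can fail even for fields that are not stably rational, as Hoshi's study of the groups of order $128$ shows \cite{Ho}. Theorem \ref{hkk} gives the converse in order $p^5$ when one of the groups lies in $\Phi_{10}$. The results above do not separate $\Phi_6$ from $\Phi_7$ for any $p\ge5$. Our main result is the following.

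\begin{theorem}\label{main}
Let $p$ be an odd prime, $k$ an algebraically closed field of characteristic zero, and $G_1$, $G_2$ groups of order $p^5$. Assume that $k(G_1)$ is not stably rational. Then the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $k(G_1)$ and $k(G_2)$ are $k$-isomorphic;
\item[\rm(ii)] $k(G_1)$ and $k(G_2)$ are stably isomorphic;
\item[\rm(iii)] $G_1$ and $G_2$ are isoclinic.
\end{enumerate}
The assumption holds if $G_1\in\Phi_7\cup\Phi_{10}$, and also if $G_1\in\Phi_6$ and $p\ge5$.
\end{theorem}

Thus, for each $p\ge5$, the groups of order $p^5$ outside $\Phi_5$ give exactly four fields, whether these are counted up to isomorphism or up to stable isomorphism. They are the rational field and one field for each of $\Phi_6$, $\Phi_7$, $\Phi_{10}$. The two extra-special groups which make up $\Phi_5$ give a single field, and it is not stably isomorphic to any of the last three. We do not decide whether it is rational. Theorem \ref{main} holds whatever the answer is.

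For $p\ge7$, the difference between $\Phi_6$ and $\Phi_7$ has a simple description. By a \emph{symbol} we mean a cup product of classes of degree one with coefficients in $\Z/p$.

\begin{theorem}\label{symb}
Let $G$ be a group of order $p^5$, with $p$ odd.

{\rm(1)} If $G\in\Phi_7$, then $\Hnr^3(\C(G))\simeq\Z/p$ and each of its elements is a symbol.

{\rm(2)} If $G\in\Phi_6$ and $p\ge5$, then $\Hnr^3(\C(G))$ contains an element of order $p$ which is not a sum of fewer than $(p-3)/2$ symbols.
\end{theorem}

The order $p^5$ in Theorem \ref{main} cannot be raised.

\begin{theorem}\label{six}
For every odd prime $p$ there are groups $G_1$, $G_2$ of order $p^6$, of nilpotency class three and two respectively, such that $\C(G_1)$ and $\C(G_2)$ are stably isomorphic and are not retract rational.
\end{theorem}

Here is the idea of the proof of Theorem \ref{main}. An unramified class of $\C(G)$ can be evaluated on any $G$-torsor over any field $F\supset\C$, and the set of its values is preserved by stable isomorphisms. We write down an unramified class $\Theta$ for $\Phi_6$ and a generator $\Xi$ of $\Hnr^3$ for $\Phi_7$. We then give $F$ a valuation with $v(p)=p-1$ and pair these classes with derivations of $F$. For $\Xi$ the result always has valuation greater than $p-2$. For $\Theta$ we find a torsor where it has valuation exactly $p-2$.

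The use of logarithmic differentials to study mod $p$ cohomology in residue characteristic $p$ comes from Kato and Bloch \cite{BK}. Differential forms in characteristic $p$ have been applied to Noether's problem, in a different way, by Ambrosi and Valloni \cite{AV} and by Erol and Valloni \cite{EV}. The description of Heisenberg extensions by norms in Section 3 is classical. The operator $\Delta$ used there is a form of Kolyvagin's derivative; compare Sharifi \cite{Sh}.

Section 2 collects general tools, and Section 3 treats the Heisenberg group. The class $\Theta$ is studied in Section 4 and the class $\Xi$ in Section 5. Section 6 contains the estimate for $\Xi$ and the proofs of Theorems \ref{main} and \ref{six}.

\medskip\noindent
\textbf{Standing notations.}
The prime $p$ is odd, $\zeta=e^{2\pi i/p}$, and $C_p$ is the cyclic group of order $p$. All fields called $F$ contain $\C$. We put $H^n(F)=H^n(F,\Z/p)$, identify $\Z/p$ with $\mu_p$ by means of $\zeta$, and write $(y_1,\dots,y_n)$ for the cup product of the Kummer classes of the $y_i$. This product is alternating. We use the norm residue isomorphism $K^M_n(F)/p^m\simeq H^n(F,\mu_{p^m}^{\otimes n})$ \cite{Vo}, which takes norms to corestrictions. It shows that $H^n(F)$ is a subgroup of $H^n(F,\QZ)$.

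A $G$-torsor over $F$ is a continuous homomorphism from the absolute Galois group $\Gamma_F$ to $G$, taken up to conjugacy. An \emph{invariant} of $G$ of degree $n$ assigns to each such torsor an element of $H^n(F,\QZ)$, compatibly with field extensions. A member of $\Phi_i$ is always understood to have order $p^5$.

\section{Some reduction theorems}

\begin{theorem}[{Serre, Rost, Totaro \cite[Part I, \S\S5, 12 and Appendix C]{GMS}}]\label{gms}
Let $V$ be a faithful complex representation of $G$, and let $U\subset V$ be the open set where $G$ acts freely.

{\rm(1)} If $S\subset U/G$ is open and non-empty, every $G$-torsor over $F$ is the fibre of $U\to U/G$ at some point of $S(F)$.

{\rm(2)} If an invariant vanishes on the generic fibre of a torsor over a smooth irreducible variety, it vanishes on every fibre.

{\rm(3)} If $V\setminus U$ has codimension at least two, evaluation on the generic fibre identifies the invariants of degree $n$ with the classes in $H^n(\C(V)^G,\QZ)$ which are unramified along all divisors of $U/G$.
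\end{theorem}

In particular, the invariants of degree two form the group $\Br(U/G)=H^2(G,\QZ)$. We regard each element of $\Hnr^n(\C(G))$ as an invariant, and call such invariants \emph{unramified}.

\begin{lemma}\label{values}
Let $G_1$, $G_2$ be $p$-groups and $\xi_1\in\Hnr^n(\C(G_1))$.

{\rm(1)} If $\C(G_1)$ and $\C(G_2)$ are stably isomorphic, there is $\xi_2\in\Hnr^n(\C(G_2))$ such that, for every $F$, each value of $\xi_1$ over $F$ is a value of $\xi_2$ over $F$.

{\rm(2)} If $\xi_1$ is a sum of $r$ symbols over $\C(G_1)$, then each value of $\xi_1$ is a sum of $r$ symbols.
\end{lemma}

\begin{proof}
(1) Add trivial summands to the two regular representations so that the quotients $U_1/G_1$ and $U_2/G_2$ have a common dense open set $S$. Let $\xi_2$ be the class which corresponds to $\xi_1$ in $\Hnr^n(\C(S))$. The invariant $\xi_1-\xi_2$ of $G_1\times G_2$ vanishes at the generic point of $S$, and therefore at all its points. Now apply Theorem \ref{gms}(1).

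(2) Take $S$ on which all entries of the symbols are units, and argue in the same way with the group $G_1\times\mu_p^{nr}$.
\end{proof}

The next lemma is a version of the centralizer test of Bogomolov \cite{Bo} and Peyre \cite{Pe2}.

\begin{lemma}\label{unram}
Let $\xi$ be an invariant of $G$. Assume that {\rm(i)} $\xi(\rho)$ depends only on the $G/Z(G)$-torsor induced by $\rho$, and {\rm(ii)} $\xi(\rho)=0$ whenever the image of $\rho$ centralizes a non-central element of $G$. Then $\xi$ is unramified.
\end{lemma}

\begin{proof}
The completion of $\C(G)$ at a discrete valuation trivial on $\C$ is $F=\kappa((t))$ with $\C\subset\kappa$, and $\Gamma_F=\Gamma_\kappa\times\widehat\Z$. Let $\rho$ be a torsor over $F$. If $\rho(\widehat\Z)$ is central, then $\xi(\rho)$ comes from $\kappa$ by (i). Otherwise $\xi(\rho)=0$ by (ii). In both cases the residue is zero.
\end{proof}

The following lemma is proved by the methods of \cite[Section 5]{HKK} and \cite{BB}.

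\begin{lemma}\label{iso}
Let $k$ be algebraically closed of characteristic zero, and let $G_1,G_2\in\Phi_i$ with $i\in\{5,6,7,10\}$. Then $k(G_1)\simeq k(G_2)$.
\end{lemma}

\begin{proof}
In these families, $Z_j=Z(G_j)$ is elementary abelian and is contained in $[G_j,G_j]$. Use an isoclinism to identify the two central quotients with one group $\bar G$, and let $\phi$ be the accompanying isomorphism of commutator subgroups. The commutator subgroup of $P=G_1\times_{\bar G}G_2$ is the graph of $\phi$. Hence $\phi(Z_1)=Z_2$.

Let $\chi$ be a character of $Z_1$. The character $(z_1,z_2)\mapsto\chi(z_1^{-1}\phi^{-1}(z_2))$ of $Z_1\times Z_2$ is trivial on the intersection with $[P,P]$, so it extends to a character $\tilde\chi$ of $P$. If $V$ is an irreducible representation of $G_1$ with central character $\chi$, then $V\otimes\tilde\chi$ is one of $G_2$ with central character $\chi\phi^{-1}$. Both give the same action of $\bar G$ on $\mathbb P(V)$.

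Let $\chi$ run over a basis of the character group of $Z_1$, and let $V_1,\dots,V_r$ be the resulting spaces. For either group their sum is a faithful subrepresentation of the regular one. By the no-name lemma and the triviality of torsors under split tori (see \cite[Theorems 3.1 and 3.2]{HKK}), both $k(G_j)$ are rational over $k(\prod_l\mathbb P(V_l))^{\bar G}$. They have the same transcendence degree, so they are isomorphic.
\end{proof}

Fix an isomorphism $\C\simeq\overline{\Q}_p$. It gives a valuation $v$ of $\C$ with value group $\Q$, which we normalize by $v(\zeta-1)=1$. Thus $v(p)=p-1$. Put $\varpi=(\zeta-1)^{p-2}$.

\begin{defn}
A \emph{Gauss field} is a finite extension $F$ of some $\C(t_1,\dots,t_m)$, with a valuation $v$ extending the Gauss valuation $v(\sum\gamma_It^I)=\min v(\gamma_I)$. We write $\OO_F$, $\mm_F$, $\kappa_F$ for the valuation ring, its maximal ideal and the residue field. A $\C$-derivation $\partial$ of $F$ is \emph{bounded} if $v(\partial y)\ge v(y)$ for all $y$. Since $F$ and $\C$ have the same value group, this means that $\partial\OO_F\subset\OO_F$.

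Bounded derivations $\partial_1,\dots,\partial_n$ define a homomorphism $K_n^M(F)\to\OO_F$ by $\{y_1,\dots,y_n\}\mapsto\det(\partial_iy_j/y_j)$. We denote the induced map by
\[
H^n(F)\longrightarrow\OO_F/p\OO_F,\qquad \xi\longmapsto\langle\xi;\partial_1,\dots,\partial_n\rangle .
\]
\end{defn}

If $K/F$ is finite Galois and $y_j\in K^\times$, then
\begin{equation}\label{trace}
\langle\cor_{K/F}(y_1,\dots,y_n);\partial_1,\dots,\partial_n\rangle=\Tr_{K/F}\det(\partial_iy_j/y_j).
\end{equation}
Indeed, in Milnor $K$-theory the norm followed by restriction to $K$ is the sum of the conjugates. The extensions of the $\partial_i$ to $K$ need not be bounded.

\section{Torsors under the Heisenberg group}

Let $W=B\rtimes\langle X\rangle$ be the wreath product $C_p\wr C_p$, with $B=\F_p^{\,\Z/p}$. The kernel of the map
\[
B\longrightarrow M=\F_p^2,\qquad (n_i)\longmapsto\Bigl(\sum n_i,\ \sum i\,n_i\Bigr)
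\]
is normal in $W$. The quotient $E=M\rtimes\langle X\rangle$ is the non-abelian group of order $p^3$ and exponent $p$. Put $Y=(1,0)$ and $Z=(0,1)$, so that $Z$ generates the center.

An $E$-torsor $\rho$ over $F$ determines $a,b\in F^\times$, up to $p$-th powers, through the characters of $E$ dual to $X$, $Y$. They satisfy $(a,b)=0$. For $t\in F^\times$, let $t\rho$ be the product of $\rho$ with the Kummer character $\Gamma_F\to\langle Z\rangle$ of $t$. We call it a \emph{twist} of $\rho$. Two torsors with the same $a$, $b$ are twists of each other. Conjugation by elements of $E$ produces exactly the twists by $a^ib^j$, so
\begin{equation}\label{stab}
t\rho\simeq\rho\quad\Longleftrightarrow\quad t\in\langle a,b\rangle F^{\times p}.
\end{equation}

By \cite[Definition 5.1]{HKK}, a group $G\in\Phi_6$ has center $\langle h_1,h_2\rangle\simeq C_p^2$ and central quotient $E$, and its generators satisfy
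\begin{equation}\label{phi6}
[f_1,f_2]=f_0,\qquad [f_0,f_1]=h_1,\qquad [f_0,f_2]=h_2 .
\end{equation}
A class in $H^2(E,\QZ)$ gives a character of $E$, namely the commutator with a lift of $Z$ in the corresponding central extension. By \eqref{phi6} every character occurs. As $H^2(E,\QZ)\simeq C_p^2$ \cite[Theorem 3.3.6]{Kp}, this correspondence is bijective. Up to sign, the character is the mixed K\"unneth component of the pull-back of the class under the multiplication $E\times\langle Z\rangle\to E$. Hence there is a unique basis $\alpha$, $\beta$ of $H^2(E,\QZ)$ such that
\begin{equation}\label{twist}
\alpha(t\rho)=\alpha(\rho)+(a,t),\qquad \beta(t\rho)=\beta(\rho)+(b,t).
\end{equation}
It also follows that $\rho$ lifts to $G\in\Phi_6$ if and only if $\alpha(\rho)=\beta(\rho)=0$.

A torsor with cyclic image descends to a subfield of transcendence degree at most one over $\C$, where all cohomology of degree at least two vanishes. A torsor $\rho$ with abelian image is $t\rho_0$ for some $\rho_0$ with cyclic image, and then
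\begin{equation}\label{abel}
\alpha(\rho)=(a,t),\qquad\beta(\rho)=(b,t).
\end{equation}

For $a\in F^\times$, let $K=F[x]/(x^p-a)$ and $\sigma x=\zeta x$. We write $N$, $\Tr$, $\cor$ for the norm, trace and corestriction of $K/F$. Twisting $B$ by the Kummer character of $a$ gives the Galois module $R_{K/F}\mu_p$, whose first cohomology group is $K^\times/K^{\times p}$. Number the coordinates so that $(\sigma n)_i=n_{i+1}$. A pair $(a,u)$ with $u\in K^\times$ thus defines a $W$-torsor, and all $W$-torsors arise in this way. Let $\rho_{a,u}$ be the induced $E$-torsor; it has $b=Nu$.

Put $h=(p-1)/2$ and $\Delta=\sum_{i=-h}^{h}i\sigma^i$. We let $\Delta$ act multiplicatively inside symbols and additively inside traces. It kills $\sigma$-invariant elements, it changes sign when $\sigma$ is replaced by $\sigma^{-1}$, and
\begin{equation}\label{delta}
\Delta(\sigma-1)=p\,\sigma^{-h}-\sum_{i=0}^{p-1}\sigma^i .
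\end{equation}
In particular, for the additive action,
\begin{equation}\label{eigen}
\Delta x^i=d_ix^i,\qquad d_0=0,\qquad d_{p-i}=-d_i,\quad v(d_i)=p-2\quad(0<i<p).
\end{equation}
Finally, define
\[
c(u)=\tfrac12\cor(u,\Delta u)\in H^2(F).
\]

\begin{lemma}\label{param}
Let $\rho$ be an $E$-torsor with associated elements $a$, $b$.

{\rm(1)} There exists $u\in K^\times$ with $Nu=b$. For any such $u$ we have $\rho\simeq f\rho_{a,u}$ with some $f\in F^\times$, and then
\[
\alpha(\rho)=(a,f),\qquad\beta(\rho)=(b,f)+c(u).
\]

{\rm(2)} For $\lambda\in F^\times$ and $s\in K^\times$, the torsors $f\rho_{a,u}$ and $(fNs)\rho_{a,\,u\lambda\sigma(s)/s}$ are isomorphic.

{\rm(3)} Let $u'$ be an element of norm $a$ in $F[y]/(y^p-b)$. Then, for some $g\in F^\times$,
\[
\beta(\rho)=(b,g),\qquad\alpha(\rho)=(a,g)-c(u').
\]
\end{lemma}

\begin{proof}
(1) The element $u$ exists because $(a,b)=0$. The element $f$ exists because $\rho$ and $\rho_{a,u}$ have the same $a$, $b$. By \eqref{twist} it remains to prove $\alpha(\rho_{a,u})=0$ and $\beta(\rho_{a,u})=c(u)$.

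These are identities between invariants of $W$ of degree two, that is, between elements of $H^2(W,\QZ)$. Restriction to $B$ is injective on this group, since $H^2(C_p,\QZ)=0$ and $\operatorname{Hom}(B,\QZ)$ is an induced $C_p$-module. So we may assume $a=1$ and $u=(u_i)\in K=F\times\dots\times F$. Then \eqref{abel} holds with $b=\prod u_i$ and $t=\prod u_i^i$. This gives $\alpha=0$ and
\[
\cor(u,\Delta u)=\sum_{i,l}(l-i)(u_i,u_l)=2(b,t)=2\beta .
\]

(2) The class of $\lambda$ comes from the diagonal of $B$, which maps to zero in $M$. On $M$ we have $(\sigma-1)(m_1,m_2)=(0,-m_1)$. Hence multiplying $u$ by $\sigma(s)/s$ twists $\rho_{a,u}$ by $(Ns)^{-1}$.

(3) The automorphism $\iota$ of $E$ which exchanges $X$ and $Y$ inverts $Z$. By \eqref{twist}, $\iota^*\alpha=-\beta$ and $\iota^*\beta=-\alpha$. Write $\iota\rho=g^{-1}\rho_{b,u'}$ and apply (1).
\end{proof}

\begin{lemma}\label{negl}
Every $\gamma\in H^3(E,\QZ)$ defines the zero invariant.
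\end{lemma}

\begin{proof}
The K\"unneth formula gives
\begin{equation}\label{kun}
H^3(E\times C_p,\QZ)=H^3(E,\QZ)\oplus\bigl(H^2(E,\Z/p)\cup z\bigr)\oplus H^3(C_p,\QZ),
\end{equation}
where $z$ generates $H^1(C_p,\Z/p)$. The last summand defines zero invariants. Pulling $\gamma$ back to $E\times\langle Z\rangle$, we obtain
\[
\gamma(t\rho)=\gamma(\rho)+(i\alpha+j\beta)(\rho)\cup(t)
\]
with constants $i$, $j$. Computing $\gamma(st\rho)$ in one step and in two steps gives $(a^ib^j,s,t)=0$. Taking $\rho$ generic and $s$, $t$ new indeterminates, we get $i=j=0$.

So $\gamma$ is unchanged by twisting. It therefore vanishes on torsors with abelian image, and it is unramified by Lemma \ref{unram}. Since $\C(E)$ is rational \cite{CK}, it is zero.
\end{proof}

We shall test our classes on one particular torsor. Let $F_0=\C(a,c_0,\dots,c_{p-1})$ with the Gauss valuation, and put
\begin{equation}\label{generic}
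K_0=F_0(x),\qquad u=\sum_{j=0}^{p-1}c_jx^j,\qquad b=Nu .
\end{equation}
The ring $\OO_{K_0}$ has basis $1,x,\dots,x^{p-1}$ over $\OO_{F_0}$, so $\Tr\OO_{K_0}=p\OO_{F_0}$. The element $u$ is a unit. For $s_j\in\OO_{F_0}$ we have
\begin{equation}\label{norm}
N\Bigl(\sum s_jx^j\Bigr)\equiv\sum s_j^pa^j\pmod p,
\end{equation}
since this congruence holds between polynomials with integer coefficients.

Let $\delta=a\,\partial/\partial a$. For $0\le i<p$, let $D_i$ be the derivation of $F_0$ with $D_ia=0$ and $D_iu=x^iu$. All of these are bounded on $F_0$, and the $D_i$ are bounded on $K_0$. Because $u$ is a unit, the $D_i$ span the same $\OO_{F_0}$-module as the $\partial/\partial c_j$.

\begin{lemma}\label{test}
In the situation \eqref{generic}, the following hold.

{\rm(1)} $D_i(Ns)/Ns\in p\OO_{F_0}$ for all $s\in K_0^\times$, and $\delta b/b$ is a unit.

{\rm(2)} $\langle c(u);\delta,D_i\rangle$ has valuation at least $p-2$ for all $i$, and exactly $p-2$ for some $i$.
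\end{lemma}

\begin{proof}
(1) We have $D_i(Ns)/Ns=\Tr(D_is/s)$. The second claim follows from $b\equiv\sum c_j^pa^j\pmod p$.

(2) Write $u^{-1}\sum jc_jx^j=\sum m_jx^j$ with $m_j\in\OO_{F_0}$. Then $\delta u/u=p^{-1}\sum m_jx^j$. Some $m_j$ with $j>0$ is a unit, for otherwise $jc_j\equiv m_0c_j\pmod{\mm_{F_0}}$ for all $j$. Since $\Tr(y\,\Delta y')=-\Tr(y'\Delta y)$, formula \eqref{trace} gives
\begin{equation}\label{cform}
\langle c(u);\partial,\partial'\rangle=\Tr\Bigl(\frac{\partial u}{u}\,\Delta\frac{\partial'u}{u}\Bigr).
\end{equation}
(This holds for any $u$ and any bounded $\partial$, $\partial'$.) Hence $\langle c(u);\delta,D_i\rangle$ is zero for $i=0$ and equals $a\,d_im_{p-i}$ for $i>0$. Now use \eqref{eigen}.
\end{proof}

\section{\boldmath Groups in the isoclinism family $\Phi_6$}

For an $E$-torsor $\rho=f\rho_{a,u}$ with $\alpha(\rho)=\beta(\rho)=0$, define
\[
\Theta(\rho)=\cor(x,\,u,\,f^2\Delta u)\in H^3(F).
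\]

\begin{lemma}\label{theta}
The class $\Theta(\rho)$ depends only on $\rho$. For $G\in\Phi_6$ it defines an element $\Theta\in\Hnr^3(\C(G))$.
\end{lemma}

\begin{proof}
Step 1. Put $\eta(u)=\cor(x,u)$ and $T(u_1,u_2)=\cor(x,u_1,\Delta u_2)$, so that
\[
\Theta=T(u,u)+2\eta(u)\cup(f).
\]
The Kummer class of $x$ is $\sigma$-invariant, because $\zeta$ is a $p$-th power. Therefore
\begin{equation}\label{adj}
\cor(x,u_1,\sigma^iu_2)=\cor(x,\sigma^{-i}u_1,u_2)=-\cor(x,u_2,\sigma^{-i}u_1).
\end{equation}
It follows that $T$ is symmetric. By Hilbert's Theorem 90, Lemma \ref{param}(2) and \eqref{stab}, any two presentations of $\rho$ are connected by changes of the following four kinds.

(a) \emph{Replace $x$ by $\lambda x$, with $\lambda\in F^\times$.} Then $\Theta$ changes by
\[
(\lambda)\cup\cor(u,f^2\Delta u)=2(\lambda)\cup\beta(\rho)=0 .
\]

(b) \emph{Replace $u$ by $\lambda u$.} Since $T(\,\cdot\,,\lambda)=0$ and $\eta(\lambda)=(a,\lambda)$, the change is $2(a,\lambda,f)=-2\alpha(\rho)\cup(\lambda)=0$.

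(c) \emph{Replace $u$ by $ue$ and $f$ by $fNs$, where $e=\sigma(s)/s$.} Here $\eta(e)=0$. By \eqref{delta}, $T(u_1,e)=-\eta(u_1)\cup(Ns)$ for every $u_1$. The change is $2T(u,e)+T(e,e)+2\eta(u)\cup(Ns)=0$.

(d) \emph{Multiply $f$ by $a$, by $b$ or by a $p$-th power.} We have $\eta(u)\cup(a)=\cor(x,u,x^p)=0$. Also $\eta(u)\cup(b)=\sum_i\cor(x,u,\sigma^iu)$ equals its own negative by \eqref{adj}, so it is zero.

\medskip
Step 2. Thus $\Theta$ is an invariant of $G$ satisfying condition (i) of Lemma \ref{unram}. By \eqref{phi6}, the centralizer of a non-central $g\in G$ is $\langle g,Z(G)\rangle$, and its image in $E$ is cyclic. An $E$-torsor with cyclic image descends to a field of transcendence degree at most one, where $\alpha$, $\beta$ and $\Theta$ vanish. So condition (ii) holds too.
\end{proof}

\begin{theorem}\label{large}
Let $G\in\Phi_6$. There are a Gauss field $F$, a $G$-torsor $\rho$ over $F$, and bounded derivations $\partial_0,\dots,\partial_{p-1}$ of $F$ such that
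\[
\bigl(\langle\Theta(\rho);\partial_0,\partial_i,\partial_j\rangle\bigr)_{1\le i,j\le p-1}\equiv\varpi A\pmod p,
\]
where $A$ is a matrix over $\OO_F$ whose reduction modulo $\mm_F$ has rank at least $p-3$.
\end{theorem}

\begin{proof}
We start from the torsor $\rho_{a,u}$ of \eqref{generic}.

\medskip
Step 1. By Lemma \ref{param}, $c(u)=(b,g)$ for some $g\in F_0^\times$. After multiplying $g$ by a $p$-th power, we may assume that it is a polynomial in $a,c_0,\dots,c_{p-1}$ with $v(g)=0$. By Lemma \ref{test}(1),
\[
\langle c(u);\delta,D_i\rangle\equiv\frac{\delta b}{b}\cdot\frac{D_ig}{g}\pmod p .
\]
By Lemma \ref{test}(2), $\min_iv(D_ig)=p-2$. Hence all $\partial g/\partial c_j$ are divisible by $\varpi$. So $\varpi$ divides the coefficient of every monomial of $g$ in which some $c_j$ has exponent prime to $p$. In multi-index notation,
\[
g\equiv\sum_{j,I}\gamma_{jI}^{\,p}\,a^jc^{pI}\pmod\varpi,\qquad\gamma_{jI}\in\OO_\C .
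\]
Put $s=\sum\gamma_{jI}x^jc^I$. By \eqref{norm}, $Ns\equiv g\pmod\varpi$. Thus
\[
g=Ns\cdot(1+\varpi q),\qquad q\in\OO_{F_0}.
\]
Since $D_i(Ns)\equiv0\pmod p$ for all $i$, there is an index $m$ for which $D_mq$ is a unit. In particular the residue $\bar q$ is not a $p$-th power in $\kappa_{F_0}$.

\medskip
Step 2. Let $F=F_0(t)$, where $(1+\varpi^{1/p}t)^p=1+\varpi q$. After subtracting $1$ and dividing by $\varpi$, this is a monic equation over $\OO_{F_0}$ with reduction $\bar t^{\,p}=\bar q$. So $F$ is a Gauss field and $\OO_F=\OO_{F_0}[t]$. A bounded derivation of $F_0$ which kills $q$ extends to a derivation of $F$ which kills $t$, and this extension is bounded. This applies to
\[
\partial_0=\delta-\frac{\delta q}{D_mq}D_m\qquad\text{and}\qquad D_i-\frac{D_iq}{D_mq}D_m\quad(i\ne m).
\]
We number the latter $\partial_1,\dots,\partial_{p-1}$.

Put $f=(Ns)^{-1}$. Over $F$, the torsor $f\rho_{a,u}$ has $\alpha=(a,f)=0$ and $\beta=(b,fg)=0$. It therefore lifts to a $G$-torsor $\rho$. The class $\Theta(\rho)$ is the restriction to $F$ of $\theta=\cor(x,u,f^2\Delta u)\in H^3(F_0)$.

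\medskip
Step 3. We compute with $\theta$ by \eqref{trace}. Since $D_ix=0$, the pairing of $\theta$ with any three of the $D_i$ is zero. Since $\delta x/x=1/p$,
\[
\langle\theta;\delta,D_i,D_j\rangle
=\frac{d_j-d_i}{p}\Tr(x^{i+j})
+\frac{2\Tr(x^i)}{p}\,\frac{D_jf}{f}-\frac{2\Tr(x^j)}{p}\,\frac{D_if}{f}.
\]
The last two terms are divisible by $p$, by Lemma \ref{test}(1). The first is $2ad_j$ if $i+j=p$, and zero otherwise. Dividing by $\varpi$ and reducing modulo $\mm_{F_0}$, we get an alternating form of rank $p-1$ on the $p$-dimensional space with basis $D_0,\dots,D_{p-1}$. Replacing $\delta$ by $\partial_0$ does not change this form. The derivations $\partial_1,\dots,\partial_{p-1}$ span a hyperplane, on which the rank is at least $p-3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symb}(2)]
Suppose that $\Theta$ is a sum of $r\ge0$ symbols. By Lemma \ref{values}(2), so is the class $\Theta(\rho)$ of Theorem \ref{large}. Contracting a decomposable $3$-form with $\partial_0$ gives an alternating form of rank at most two. So $\varpi A$ is congruent modulo $p$ to a matrix $A'$ over $\OO_F$ of rank at most $2r$. Then $\varpi^{-1}A'\equiv A\pmod{\mm_F}$, and $2r\ge p-3$. In particular $\Theta\ne0$ when $p\ge5$.
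\end{proof}

\section{\boldmath $\Hnr^3(\C(G))$ for the groups belonging to $\Phi_5$ and $\Phi_7$}

For $G$ in either family, $Z(G)$ has order $p$. Put $\bar G=G/Z(G)$. By \cite[Definitions 4.3, 4.5 and 4.7]{HKK}, $G$ has five generators whose non-trivial commutators are, after renumbering,
\begin{align*}
\Phi_5:&\quad [f_1,f_2]=[f_3,f_4]=f_5, && \bar G\simeq C_p^4;\\
\Phi_7:&\quad [f_1,f_0]=f_2,\quad [f_2,f_0]=[f_1,f_4]=f_3, && \bar G\simeq E\times C_p .
\end{align*}
An embedding $Z(G)\subset\C^\times$ gives an extension class $\omega\in H^2(\bar G,\QZ)$. A $\bar G$-torsor lifts to $G$ if and only if $\omega$ vanishes on it. For $\Phi_5$, the class $\omega$ is a symplectic form.

For $\Phi_7$, identify the images of $f_0$, $f_1$ with $X$, $Y$. A $\bar G$-torsor is then a pair $(\rho,w)$, with $\rho$ an $E$-torsor and $w\in F^\times/F^{\times p}$. The relations show that $\omega$ is a combination of $\alpha$ and $(b,w)$ with both coefficients non-zero. We choose the embedding of $Z(G)$ and the generator of $C_p$ so that
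\[
\omega(\rho,w)=\alpha(\rho)+(b,w).
\]

\begin{lemma}\label{infl}
If $G\in\Phi_5\cup\Phi_7$, every element of $\Hnr^3(\C(G))$ comes from $H^3(\bar G,\QZ)$.
\end{lemma}

\begin{proof}
Extend the embedding of $Z(G)$ to a character of an abelian subgroup of order $p^3$, and induce it to $G$. This gives a faithful representation $V$ of dimension $p^2$. Put $\tilde G=\C^\times\cdot G\subset GL(V)$. For large $m$, let $U\subset V^m$ consist of the tuples which span $V$, and let $S=U/\tilde G$. This smooth variety has the cohomology of $B\tilde G$ in low degrees.

The map $U/G\to S$ is a $\mathbb G_m$-torsor, so $\Hnr^3(\C(G))=\Hnr^3(\C(S))$. The map $U/\C^\times\to S$ is a finite \'etale $\bar G$-cover. Both $\CH^2$ and $H^4(\,\cdot\,,\Z)$ of this cover equal $\Z\ell^2$, where $\ell$ is the hyperplane class. The kernels of the pull-backs from $\CH^2(S)$ and from $H^4(S,\Z)$ to $\Z\ell^2$ are the torsion subgroups.

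\medskip
Step 1. \emph{Both pull-backs have image $p^2\Z\ell^2$.}

The algebraic class $c_1(V)^2-2c_2(V)$ pulls back to $p^2\ell^2$. Conversely, suppose that $y\in H^4(B\tilde G,\Z)$ pulls back to $n\ell^2$. Let $\lambda$ be the character of $\tilde G$ which is trivial on $G$ and is $t\mapsto t^p$ on $\C^\times$. Then $p^2y-n\,c_1(\lambda)^2$ is torsion.

Let $\Pi$ be the group given by the five generators and their commutator relations, with no power relations. It is torsion-free and nilpotent, of the form $\Z^3\rtimes\Z^2$, and it maps onto $G$. Its center is $\Z$. The quotient by the center is the fundamental group of a closed oriented $4$-manifold $Q$. For $\Phi_5$ this is a torus; for $\Phi_7$ it is the product of the Heisenberg nilmanifold and a circle.

The Lie group $\tilde\Pi=(\Pi\times\mathbb R)/\Z$ has classifying space homotopy equivalent to $Q$. It maps to $\tilde G$, with $r\in\mathbb R$ going to $e^{2\pi ir/p}$. This gives a map $Q\to B\tilde G$, under which $c_1(\lambda)$ pulls back, up to sign, to the Euler class $e$ of the central extension $\Pi$. Let $\theta_i$ be the invariant $1$-forms on $Q$ dual to the generators; their product has integral $\pm1$. By the commutator relations, $e$ is represented by
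\[
\pm\theta_1\wedge\theta_2\pm\theta_3\wedge\theta_4\quad\text{for }\Phi_5,
\qquad
\pm\theta_2\wedge\theta_0\pm\theta_1\wedge\theta_4\quad\text{for }\Phi_7 .
\]
(For $\Phi_7$ we have dropped a multiple of the exact form $\theta_1\wedge\theta_0$.) Hence $\int_Qe^2=\pm2$, so $p^2\int_Qy=\pm2n$. Therefore $p^2$ divides $n$.

\medskip
Step 2. \emph{The torsion of $H^4(S,\Z)$ comes from $H^4(\bar G,\Z)$.}

Use the spectral sequence $H^i(\bar G,H^j(B\C^\times,\Z))\Rightarrow H^{i+j}(B\tilde G,\Z)$. Its odd rows vanish, so it suffices to show that $d_3$ is injective on $E_3^{2,2}=H^2(\bar G,\Z)\,\ell$. We have $d_3(\chi\ell)=\pm\chi\cup\omega$, where $\omega$ is viewed in $H^3(\bar G,\Z)$.

The group $\bar G$ is a union of elementary abelian subgroups $P$ on which $\omega\ne0$. For $\Phi_5$ take $\bar G$ itself. For $\Phi_7$ take the groups $\langle X^iY^j,Z\rangle\times C_p$ with $(i,j)\ne(0,0)$. Given $\chi\ne0$, choose $P$ with $\chi|_P\ne0$. The integral cohomology of $P$ in positive degrees embeds in $H^*(P,\F_p)$, which is a free module over the polynomial subring generated by $H^2(P,\Z)$. So $\chi\cup\omega\ne0$.

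\medskip
Step 3. The spectral sequence of Bloch and Ogus \cite{BO} gives an exact sequence
\[
H^3(S,\QZ)\to H^0(S,\mathcal H^3(\QZ))\to\CH^2(S)\otimes\QZ\to H^4(S,\QZ),
\]
whose second term contains $\Hnr^3(\C(S))$. By Step 1, $\CH^2(S)\otimes\QZ\simeq H^4(S,\Z)\otimes\QZ$. So the last map is injective and the first is surjective. As $H^3(S,\Q)=0$, the group $H^3(S,\QZ)$ is the torsion of $H^4(S,\Z)$. By Step 2 it comes from $H^3(\bar G,\QZ)$.
\end{proof}

\begin{theorem}\label{five}
If $G\in\Phi_5$, then $\Hnr^3(\C(G))=0$.
\end{theorem}

\begin{proof}
The group $H^3(C_p^4,\QZ)$ is killed by $p$, so it is the image of $H^3(C_p^4,\Z/p)$. The Bockstein of a Kummer class is zero over a field containing $\C$. By Lemma \ref{infl}, every unramified class therefore comes from $\bigwedge^3H^1(C_p^4,\Z/p)$. Since $\omega$ is symplectic, this space equals $\omega\wedge H^1(C_p^4,\Z/p)$. But $\omega$ vanishes on $G$-torsors.
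\end{proof}

For $\Phi_7$ we need two results on Severi--Brauer varieties.

\begin{theorem}\label{pk}
Let $A$ be a central division algebra over $F$, with Severi--Brauer variety $S$.

{\rm(1) (Peyre \cite[Theorem 4.1]{Pe1})} The kernel of $H^3(F,\QZ)\to H^3(F(S),\QZ)$, taken modulo $[A]\cup F^\times$, is isomorphic to the torsion subgroup of $\CH^2(S)$.

{\rm(2) (Karpenko \cite[Proposition 5.3]{Ka})} If $A$ has prime exponent and is a tensor product of two algebras of smaller degree, then $\CH^2(S)$ is torsion-free.
\end{theorem}

For a torsor under $G\in\Phi_7$ which induces the pair $(\rho,w)$, define
\[
\Xi=\beta(\rho)\cup(w)\in H^3(F).
\]
Choose $u$, $f$, $u'$, $g$ as in Lemma \ref{param}. Then
\begin{equation}\label{xi}
(a,f)+(b,w)=0,\qquad \Xi=(b,g,w)=c(u)\cup(w)=-c(u')\cup(f).
\end{equation}
Indeed, the first relation is $\omega=0$. It gives $(b,f,w)=(a,f,f)=0$, whence $\Xi=c(u)\cup(w)$. It also gives $(b,g,w)=-(a,g,f)$. Finally, multiplying $(a,f)=(a,g)-c(u')$ by $(f)$ gives $(a,g,f)=c(u')\cup(f)$.

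\begin{theorem}\label{seven}
If $G\in\Phi_7$, then $\Hnr^3(\C(G))$ has order $p$ and is generated by $\Xi$.
\end{theorem}

\begin{proof}
Step 1. \emph{$\Xi$ is unramified.} Condition (i) of Lemma \ref{unram} is clear. Let $g_0\in G$ be non-central. We claim that its centralizer has abelian image in $E$. This is clear if $g_0$ has non-central image in $E$. Otherwise $g_0$ lies in the abelian group $\langle f_2,f_3,f_4\rangle$. Its centralizer is then a proper subgroup of $G$ containing this group, so it maps to a proper subgroup of $E$. This proves the claim. When $\rho$ has abelian image, \eqref{abel} gives $\Xi=(b,t,w)=(a,t,t)=0$. So condition (ii) holds.

\medskip
Step 2. \emph{$\Xi$ generates.} By Lemma \ref{infl}, formula \eqref{kun} and Lemma \ref{negl}, an unramified class is a combination of $\alpha\cup(w)$ and $\beta\cup(w)$. The first of these is $-(b,w,w)=0$.

\medskip
Step 3. \emph{$\Xi\ne0$.} Use the notation \eqref{generic}, and let $f$, $w$ be new indeterminates. Let $A$ be the tensor product of the symbol algebras $(a,f)$ and $(b,w)$ over $F_0(f,w)$. Since $a$, $b$ are independent in $F_0^\times/F_0^{\times p}$, it is a division algebra of exponent $p$. Over the function field of its Severi--Brauer variety, the pair $(f\rho_{a,u},w)$ lifts to $G$. If $\Xi=0$, then \eqref{xi} and Theorem \ref{pk} give
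\[
c(u)\cup(w)=\bigl((a,f)+(b,w)\bigr)\cup(\lambda)\qquad\text{for some }\lambda\in F_0(f,w)^\times .
\]
Pass to $F_0((f))((w))$. Its cohomology is free over $H^*(F_0)$ with basis $1$, $(f)$, $(w)$, $(f,w)$. Modulo $p$-th powers, $\lambda=\lambda_0f^iw^j$ with $\lambda_0\in F_0^\times$. Comparing the coefficients of $(f)$ and of $(w)$, we get
\[
(a,\lambda_0)=0,\qquad c(u)=-(b,\lambda_0).
\]
So $c(u)$ is a symbol both of whose entries are norms from $K_0$. By Lemma \ref{test}(1), $\langle c(u);\delta,D_i\rangle=0$ for all $i$. This contradicts Lemma \ref{test}(2).
\end{proof}

Since $n\Xi=(b,g,w^n)$, this proves Theorem \ref{symb}(1).

\section{\boldmath The families $\Phi_6$ and $\Phi_7$ give different fields}

For $p\ge7$, Theorem \ref{symb} and Lemma \ref{values} already show that the two families differ. The estimate in this section covers every $p\ge5$.

We use the stability theorem \cite[Theorem 1.1]{Ku}, by which a Gauss field is defectless. Its value group is divisible. Hence, if $F$ is the strict henselization of a Gauss field, every extension $K/F$ of degree $p$ has a purely inseparable residue extension of degree $p$. Bounded derivations extend to bounded derivations of the strict henselization, because its valuation ring is a direct limit of \'etale algebras.

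\begin{lemma}\label{local}
Let $F$ be the strict henselization of a Gauss field, and let $K=F(x)$ be an extension of degree $p$ with $x^p=a$. There is a number $\tau=\tau(K)$ with $0<\tau\le1$ such that, after $x$ is multiplied by a suitable element of $F^\times$, the following hold.

{\rm(1)} For all $y\in K$ we have $v(\Tr y)\ge v(y)+(p-1)\tau$.

{\rm(2)} Each element of $\OO_K$ of trace zero is $(\sigma-1)y$ for some $y$ with $v(y)\ge-\tau$.

{\rm(3)} The element $a$ is a unit and $v(a-1)\ge p(1-\tau)$. If $\tau=1$, then $\OO_K=\OO_F[x]$.

{\rm(4)} If $\partial$ is a bounded derivation of $F$, then $v(\partial y)\ge v(y)-(p-1)\tau$ for all $y\in K$. If also $\partial a=0$, then $\partial$ is bounded on $K$.
\end{lemma}

\begin{proof}
Choose $s\in\OO_K$ with $\bar s\notin\kappa_F$. For $y=\sum_{i=0}^{p-1}y_is^i$ with $y_i\in F$, we have $v(y)=\min v(y_i)$. Put $\tau=v(\sigma s-s)$. This is positive, since $\sigma$ acts trivially on $\kappa_K$. Expanding $\sigma y$ in powers of $\sigma s-s$ gives
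\begin{equation}\label{jump}
v(\sigma y-y)=\tau+\min_{i>0}v(y_i).
\end{equation}
Scale $x$ to be a unit and apply \eqref{jump} to it. We get $\min_{i>0}v(x_i)=1-\tau$, so $\tau\le1$. If $\tau<1$, then $x_0$ is a unit and we divide $x$ by it. In all cases we may now choose $s$ anew so that
\[
x=1+\epsilon s,\qquad\epsilon\in\C,\quad v(\epsilon)=1-\tau .
\]
This does not change $\tau$, and it proves (3).

Statement (1) follows from \eqref{jump} and the identity $\Tr=\sum_{j=1}^p\binom pj(\sigma-1)^{j-1}$. For (2), use the additive form of Hilbert's Theorem 90, choose $y$ with $y_0=0$, and apply \eqref{jump}.

For (4), we have $\partial s=x\,\partial a/(p\epsilon a)$. This is zero if $\partial a=0$. In general its valuation is at least $p(1-\tau)-(p-1)-(1-\tau)=-(p-1)\tau$. Now differentiate $y=\sum y_is^i$.
\end{proof}

\begin{theorem}\label{small}
Let $G\in\Phi_7$, and let $\Xi$ be evaluated on any $G$-torsor over a Gauss field $F$. For all bounded derivations $\partial_1,\partial_2,\partial_3$ of $F$, the element $\langle\Xi;\partial_1,\partial_2,\partial_3\rangle$ lies in $\varpi\mm_F/p\OO_F$.
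\end{theorem}

\begin{proof}
Step 1. Replace $F$ by its strict henselization. If $a$ or $b$ is a $p$-th power, then $\rho$ has abelian image and $\Xi=0$, as in Step 1 of the proof of Theorem \ref{seven}. So assume that $K=F(a^{1/p})$ and $L=F(b^{1/p})$ have degree $p$. Normalize $a$ and $b$ by Lemma \ref{local}, and then choose $u$, $f$, $u'$.

We shall use only the relations
\[
Nu=b,\qquad (a,f)+(b,w)=0,\qquad \Xi=\pm\,c(u)\cup(w).
\]
By \eqref{xi} they remain true when $(a,f,u)$ and $(b,w,u')$ are exchanged. So we may assume that $\tau(L)\le\tau(K)$. Put $\tau=\tau(K)$, and write
\[
a_i=\partial_ia/a,\qquad b_i=\partial_ib/b,\qquad w_i=\partial_iw/w,\qquad U_i=\partial_iu/u .
\]
Then $\Tr U_i=b_i$. By Lemma \ref{local},
\begin{equation}\label{bounds}
v(b_i)\ge p(1-\tau),\qquad v(U_i)\ge-(p-1)\tau .
\end{equation}

Changing the three derivations by a matrix in $GL_3(\OO_F)$ multiplies the pairing by a unit. As $\OO_F$ is a valuation ring, we may arrange that $a_2=a_3=b_3=0$. Then $\partial_2$ and $\partial_3$ are bounded on $K$. Put
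\[
\vartheta=w_3\partial_2-w_2\partial_3,\qquad U=\vartheta u/u\in\OO_K .
\]
By \eqref{cform},
\begin{equation}\label{two}
\pm\langle\Xi;\partial_1,\partial_2,\partial_3\rangle=\Tr(U_1\Delta U)+w_1\Tr(U_2\Delta U_3).
\end{equation}
We must show that both terms have valuation greater than $p-2$.

\medskip
Step 2. \emph{The case $\tau<1$.} We have $\Tr U_3=b_3=0$. Pairing the relation $(a,f)+(b,w)=0$ with $\partial_2,\partial_3$ gives $\Tr U=b_2w_3-b_3w_2\in p\OO_F$.

Let $U'$ be either $U$ or $U_3$. Then $U'-p^{-1}\Tr U'$ lies in $\OO_K$ and has trace zero. So it is $(\sigma-1)y$ with $v(y)\ge-\tau$. By \eqref{delta}, $\Delta U'=p\sigma^{-h}y-\Tr y$. Hence
\[
\Tr(U_i\Delta U')=p\Tr(U_i\,\sigma^{-h}y)-b_i\Tr y .
\]
By \eqref{bounds} and Lemma \ref{local}(1), the first term on the right has valuation at least $p-1-\tau$. The second has valuation at least $p(1-\tau)+(p-2)\tau=p-2\tau$. Both numbers exceed $p-2$.

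\medskip
Step 3. \emph{The case $\tau=1$.} The second term of \eqref{two} lies in $\Tr\OO_K\subset p\OO_F$. The first has valuation at least $v(\Delta U)$, by \eqref{bounds} and Lemma \ref{local}(1). Since $\OO_K=\OO_F[x]$, formula \eqref{eigen} shows that $\Delta(\OO_F+\mm_K)\subset\varpi\mm_K$. It remains to prove that $U\in\OO_F+\mm_K$.

This is clear if $w_2,w_3\in\mm_F$. Otherwise, scale $w$ by a constant to make it a unit. One of $\partial_2$, $\partial_3$ induces a derivation of $\kappa_K$ which does not kill $\bar w$, so $\bar w\notin\kappa_K^p$. Therefore $K(w^{1/p})$ has degree $p$ over $K$, and its valuation ring is $\OO_K[w^{1/p}]$.

Over $K$ we have $(b,w)=-(a,f)=0$. So the unit $b$ is the norm of an element $\sum r_iw^{i/p}$ with $r_i\in\OO_K$. As in \eqref{norm},
\begin{equation}\label{bnorm}
b=\sum_{i=0}^{p-1}r_i^pw^i+p\,P(r_0,\dots,r_{p-1},w),
\end{equation}
where $P$ is an integer polynomial which vanishes for $r_1=\dots=r_{p-1}=0$. On the other hand, $b=Nu$ gives $\bar b=\bar u^p$. Since $1,\bar w,\dots,\bar w^{p-1}$ are linearly independent over $\kappa_K^p$, we get $\bar r_0=\bar u$ and $\bar r_i=0$ for $i>0$. In particular the value of $P$ lies in $\mm_K$.

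The derivation $\vartheta$ is bounded on $K$ and kills $w$. Applying it to \eqref{bnorm} gives
\[
\vartheta b\equiv p\,r_0^{p-1}\vartheta r_0\equiv p\,u^{p-1}\vartheta u\pmod{p\mm_K}.
\]
Thus $U\equiv\vartheta b/(pb)\pmod{\mm_K}$. The right side lies in $F$, and hence in $\OO_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The fields $k(G)$ are defined over $\Q$. A birational map descends to a finitely generated field of definition and can then be specialized to $\overline\Q$. So isomorphism, stable isomorphism and stable rationality of these fields do not depend on the algebraically closed field $k$ of characteristic zero. We take $k=\C$.

The last assertion of the theorem follows from Theorems \ref{hkk} and \ref{symb}. By Theorem \ref{rat}, $G_1$ lies in one of $\Phi_5$, $\Phi_6$, $\Phi_7$, $\Phi_{10}$. So Lemma \ref{iso} gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial.

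Assume (ii). Then $G_2$ also lies in one of these four families. If $p=3$, neither group lies in $\Phi_6$, by Theorem \ref{hky}(1). By Theorem \ref{hkk}, if one of the groups lies in $\Phi_{10}$, so does the other. By Theorems \ref{five} and \ref{symb}, the same then holds for $\Phi_5$. By symmetry it remains to exclude the case $p\ge5$, $G_1\in\Phi_6$, $G_2\in\Phi_7$.

Take $F$ and $\rho$ from Theorem \ref{large}. As $p-3>0$, some pairing $\langle\Theta(\rho);\partial_0,\partial_i,\partial_j\rangle$ has valuation exactly $p-2$. By Lemma \ref{values}(1) and Theorem \ref{seven}, $\Theta(\rho)$ is an integer multiple of a value of $\Xi$ over the same field $F$. This contradicts Theorem \ref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
Let $G\in\Phi_7$ and $G_1=G\times C_p$. Then $\C(G_1)$ is stably isomorphic to $\C(G)$, and it is not retract rational by Theorem \ref{seven}. Let $G_2$ be the group of order $p^6$ and exponent $p$ generated by $g_1,\dots,g_4$ and central elements $z_1$, $z_2$, whose only non-trivial commutators of generators are
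\[
[g_1,g_2]=[g_3,g_4]=z_1,\qquad[g_1,g_3]=z_2 .
\]

For Brauer classes $\omega_i$ over $F$, write $F\{\omega_1,\dots,\omega_r\}$ for the function field of a product of Severi--Brauer varieties with these classes. Up to stable isomorphism over $F$, it depends only on the subgroup which the $\omega_i$ generate.

Let $P$ be a $p$-group with elementary abelian center, and let $V_0$ be a faithful representation of $\bar P=P/Z(P)$. Choose irreducible representations $V_1,\dots,V_r$ of $P$ whose central characters form a basis. As in Lemma \ref{iso}, $\C(P)$ is stably isomorphic to
\[
\C\Bigl(V_0\times\prod_i\mathbb P(V_i)\Bigr)^{\bar P}=\C(V_0)^{\bar P}\{\omega_1,\dots,\omega_r\},
\]
where the $\omega_i$ are the obstructions to lifting the generic $\bar P$-torsor to $P$. For $P=G_2$ this field is
\begin{equation}\label{field}
\C(a,f,b,w)\bigl\{(a,b),\ (a,f)+(b,w)\bigr\}.
\end{equation}

Now let $V$ be an irreducible representation of $E$ of dimension $p$, and let $E/\langle Z\rangle$ act diagonally and faithfully on $\C^2$. Then $R=\C(\C^2\times\mathbb P(V))^{E}$ is $\C(a,b)\{(a,b)\}$. The field $\C(\C^2\oplus V)^E$ is the function field of a torsor over $R$ under $\mathbb G_m/\mu_p\simeq\mathbb G_m$. Trivializing this torsor, we write the field as $R(t)$. Let $\rho_0$ be the $E$-torsor over the point $t=1$. Since $\langle Z\rangle$ acts on $V$ as $\mu_p\subset\mathbb G_m$, the generic $E$-torsor is $t\rho_0$ for a suitable choice of the central character of $V$.

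By Lemma \ref{param}, $\alpha(\rho_0)=(a,t_0)$ for some $t_0\in R^\times$. Put $f=tt_0$. Then $R(t)=R(f)$, and the generic value of $\alpha$ is $(a,f)$. Apply the description above to $P=G$, with $V_0=\C^2\oplus V\oplus\C$. It shows that $\C(G)$ is stably isomorphic to $R(f,w)\{(a,f)+(b,w)\}$, which is the field \eqref{field}.
\end{proof}

\end{document}
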